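# Relatively hyperbolic extensions of free groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dowdall and Taylor proved that the extension $E_\Gamma$ of a free group $F$ by a convex cocompact, purely atoroidal subgroup $\Gamma\le \mathrm{Out}(F)$ is hyperbolic. We remove the atoroidal hypothesis: for every convex cocompact $\Gamma$, the group $E_\Gamma$ is hyperbolic relative to the normalizers of finitely many surface boundary curves. These curves may lie on different surfaces and may have infinite $\Gamma$–orbits. For the larger class of hyperbolic subgroups whose geodesics follow folding paths, we give an algebraic condition that is necessary and sufficient for the analogous conclusion. Both results rest on a characterization, valid for every finitely generated $\Gamma$, of relative hyperbolicity with respect to normalizers of a malnormal family. The family may consist of infinitely many conjugacy classes in $F$.

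## 1. Introduction

Let $F$ be a free group of rank $r\ge 3$. The preimage in $\mathrm{Aut}(F)$ of a subgroup $\Gamma\le\mathrm{Out}(F)$ is an extension
$$1\longrightarrow F\longrightarrow E_\Gamma\overset{p}{\longrightarrow}\Gamma\longrightarrow 1 .$$
If an infinite order element of $\Gamma$ fixes a nontrivial conjugacy class, then $E_\Gamma$ contains $\mathbb Z^2$ and is not hyperbolic. This paper concerns the following question.

*When is $E_\Gamma$ hyperbolic relative to the subgroups that such fixed classes create?*

### 1.1 Statements of results

A finitely generated $\Gamma\le \mathrm{Out}(F)$ is **convex cocompact** if its orbit maps to the free factor complex are quasi-isometric embeddings. It is **purely atoroidal** if none of its infinite order elements fixes a nontrivial conjugacy class. The main theorem of Dowdall and Taylor [DT18] says that these two conditions together make $E_\Gamma$ hyperbolic. We show that the first alone determines the geometry of $E_\Gamma$.

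**Theorem 1.1.** *Let $\Gamma\le\mathrm{Out}(F)$ be convex cocompact. The conjugacy classes of maximal cyclic subgroups of $F$ with infinite stabilizer in $\Gamma$ fall into finitely many $\Gamma$–orbits. If $\langle c_1\rangle,\dots,\langle c_k\rangle$ represent these orbits, then $E_\Gamma$ is hyperbolic relative to their normalizers $P_1,\dots,P_k$.*

*Each $c_i$ is the boundary curve of a compact surface with one boundary component and fundamental group $F$. Each $P_i$ is an extension $1\to\langle c_i\rangle\to P_i\to\Gamma_i\to1$ with $\Gamma_i$ quasiconvex in $\Gamma$.*

The theorem of Dowdall and Taylor is the case $k=0$. No $P_i$ can be omitted, since each contains $\mathbb Z^2$.

The hypothesis on the factor complex can be weakened too. Following [DT18, Definition 6.1], call a finitely generated $\Gamma$ **QCX** if, for some orbit in Outer space, the image of every geodesic of $\Gamma$ lies at uniformly bounded Hausdorff distance from a folding path that begins and ends near its endpoints. Convex cocompact groups are QCX, and so are hyperbolic groups with a quasiconvex orbit [DT18, Lemma 6.2, Corollary 6.3]. Call a nontrivial subgroup of $F$ **$\Gamma$–fixed** if it is fixed pointwise by an automorphism representing an infinite order element of $\Gamma$.

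**Theorem 1.2.** *Let $\Gamma\le \mathrm{Out}(F)$ be hyperbolic and QCX. The following are equivalent.*

1. *Distinct maximal $\Gamma$–fixed subgroups intersect trivially.*
2. *The normalizers in $E_\Gamma$ of the maximal $\Gamma$–fixed subgroups form finitely many conjugacy classes, and $E_\Gamma$ is hyperbolic relative to them.*

Both results follow from a combination theorem. A **malnormal family** is a set $\mathcal A$ of nontrivial, proper, finitely generated subgroups of $F$ such that:

- $\mathcal A$ is closed under conjugation by $E_\Gamma$;
- each member is its own normalizer in $F$;
- distinct members intersect trivially.

The family is **cofinite** if it has finitely many $E_\Gamma$–orbits. It may still have infinitely many $F$–orbits. In Definition 3.3 we say what it means for $\Gamma$ to *flare relative to* $\mathcal A$.

**Theorem 1.3.** *Let $\Gamma\le\mathrm{Out}(F)$ be finitely generated and let $\mathcal A$ be a cofinite malnormal family. Then $E_\Gamma$ is hyperbolic relative to the normalizers of the members of $\mathcal A$ if and only if $\Gamma$ is hyperbolic and flares relative to $\mathcal A$.*

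*Remark.* These theorems do not decide, for an arbitrary $\Gamma$, whether $E_\Gamma$ has some proper relatively hyperbolic structure. We do not treat peripheral subgroups that meet $F$ in an infinitely generated group, and outside the QCX class our criterion is geometric rather than algebraic.

### 1.2 Motivation from punctured surfaces and some previous results

The model is a convex cocompact subgroup of the mapping class group of a punctured surface. Mj and Sardar [MS12] showed that its extension is hyperbolic relative to the normalizers of the cusp groups, following earlier cases due to Bowditch [Bow07] and Mj–Reeves [MR08]. For cyclic $\Gamma\le \mathrm{Out}(F)$, relative hyperbolicity is understood through work of Gautero–Lustig [GL07], Ghosh [Gh23] and Dahmani–Li [DL22]. Ghosh [Gh18] and Ghosh–Gültepe [GG23] treat free groups generated by high powers of automorphisms with a common invariant subgroup system. The latter paper asks for necessary and sufficient conditions in general.

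In these results $\Gamma$ preserves a finite set of conjugacy classes of peripheral subgroups of $F$. The combination theorems of [MR08] and Krishna [Kri22] require this, since they cone off each fiber and ask that adjacent coned fibers be quasi-isometric. A convex cocompact group can contain pseudo-Anosov maps of different surfaces, and then it preserves no finite set of nontrivial conjugacy classes (Example 7.2). A given boundary curve is peripheral over part of $\Gamma$ and is stretched exponentially over the rest.

### 1.3 Outline of proof

In each fiber of $E_\Gamma\to\Gamma$ we let a path travel any distance inside the minimal subtree of $A\in\mathcal A$, at a cost equal to the size of $A$ in that fiber. This electrified distance changes by a bounded factor between adjacent fibers, although the set of cheap subgroups varies (Section 3).

Section 4 proves flaring under the QCX hypothesis. It uses the surviving illegal turns of Bestvina–Feighn [BF14] and [DT18, Section 6]. Where Dowdall and Taylor obtain a contradiction from a long chain of surviving turns, we obtain a peripheral subgroup.

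Section 5 proves that flaring implies relative hyperbolicity. The use of sections, the strips between them and their necks comes from Hamenstädt [Ham05] and Mj–Sardar [MS12], but we do not invoke their combination theorems. Section 6 proves the converse, and Section 7 deduces Theorems 1.1 and 1.2.

## 2. Preliminaries

### 2.1 Coarse geometry

The words *bounded*, *near* and *far*, and the notation $u\approx v$ for "$u$ is near $v$", refer to constants that depend only on the fixed data and on any bound named in the hypotheses. The letter $C$ denotes such a constant, which may change from line to line.

Let $Z$ be a quasiconvex subset of a hyperbolic graph, and write $\bar u=\mathrm{pr}_Z(u)$ for a closest point of $Z$ to $u$. We use two standard facts.

- **(H1)** If $v$ is near $Z$, then $[u,v]$ is at bounded Hausdorff distance from $[u,\bar u]\cup[\bar u,v]$. The points of $[u,v]$ that are near $Z$ are near $[\bar u,v]$.
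- **(H2)** If $\bar u$ and $\bar v$ are far apart, then $[\bar u,\bar v]$ lies near $[u,v]$.

### 2.2 Relative hyperbolicity

A graph is **fine** if, for each vertex $v$, the set of neighbors of $v$ is locally finite in the path metric of the graph with $v$ removed. Suppose a group acts on a connected, fine, hyperbolic graph with finite edge stabilizers and finitely many orbits of edges. Then it is hyperbolic relative to its infinite vertex stabilizers [Bow12, Hru10]. We detect hyperbolicity with the following criterion of Masur–Schleimer and Bowditch.

**Proposition 2.1** ([Bow14, Proposition 3.1]). *Suppose that to each pair of vertices $x,y$ of a connected graph we assign a connected subgraph $\mathcal L(x,y)$ containing them. Suppose that, for some $h$, each $\mathcal L(x,y)$ lies in the $h$–neighborhood of $\mathcal L(x,w)\cup\mathcal L(w,y)$ for all $w$, and has diameter at most $h$ when $d(x,y)\le1$. Then the graph is hyperbolic.*

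### 2.3 Trees and bounded cancellation

A *tree* is the universal cover of a marked metric graph, so its boundary is $\partial F$. Segments are oriented. A nondegenerate segment $J$ determines sets $J^-,J^+\subset\partial F$ such that the lines crossing $J$ are exactly the lines from $J^-$ to $J^+$.

We say that $J$ **forces** a segment $J'$, possibly in another tree, if $J^\pm\subset J'^\pm$. Equivalently, every line crossing $J$ crosses $J'$. Forcing is transitive and $F$–equivariant. The largest segment forced by $J$ in a given tree is the **core** of $J$ there; it may be empty. Two observations will be used often:

- If $J$ lies in the minimal subtree of a finitely generated $A\le F$, then so does every segment it forces.
- An edge path in a Cayley tree forces no segment of that tree other than its own subsegments.

Let $f\colon T\to T'$ be equivariant and $\lambda$–Lipschitz. By bounded cancellation [BFH97, Lemma 3.1], $[u,v]$ forces what remains of $[fu,fv]$ after deleting length $\lambda\,\mathrm{vol}(T/F)$ from each end. Hence, when $T$ and $T'$ are at bounded distance in a thick part of Outer space,
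$$\text{the core of } J\subset T \text{ in } T' \text{ has length at least } |J|/C-C. \tag{2.1}$$

### 2.4 Folding paths

We use the greedy folding paths $G_t$, $t\in[\alpha,\beta]$, of [BF14] and [DT18, Section 2]. Each $G_t$ has volume one, and there are at most $m=m(r)$ illegal turns in it. The folding map $G_s\to G_t$ sends legal paths to legal paths and stretches them by $e^{t-s}$. We work in the universal covers $\widetilde G_t$.

- **(G1)** A legal segment of length $3$ in $\widetilde G_s$ forces a segment of length $e^{t-s}$ in $\widetilde G_t$. This follows from bounded cancellation.
- **(G2)** Let $q\subset\widetilde G_t$ begin and end with illegal turns, including the germs beyond those turns. For $s\le t$, it *unfolds* to a unique segment $q_s\subset \widetilde G_s$ of the same kind, and $q$ forces $q_s$. Unfolding is equivariant and respects subsegments. The number of illegal turns in $q_s$ is nonincreasing in $s$. If this number is constant on $[s_0,s_1]$, then each illegal turn of $q_{s_1}$ unfolds to a single illegal turn of $q_{s_0}$. This is the unfolding principle of [BF14, Section 5]; see [DT18, Lemma 2.7] and the discussion following it.
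- **(G3)** In a thick part of Outer space, a segment with $k$ illegal turns has length at least $k/C-C$. Indeed, any $2r-1$ such turns include two whose vertices lie in the same orbit.

### 2.5 The Cayley graph bundle

Write $E=E_\Gamma$. Generate $E$ by a basis of $F$ together with lifts of a finite symmetric generating set of $\Gamma$. For $b\in\Gamma$, the fiber $p^{-1}(b)$ spans a Cayley tree $T_b$ on which $F$ acts on the left. Up to scale, the trees $T_b$ form an orbit of $\Gamma$ in Outer space. For adjacent $b,b'$, right multiplication by a lifted generator is an $F$–equivariant, uniformly bilipschitz bijection between the vertices of $T_b$ and $T_{b'}$.

Let $|a|_b$ be the translation length of $a\in F$ in $T_b$. For a nontrivial finitely generated $A\le F$, let $T_b^A$ be its minimal subtree and $|A|_b$ the number of edges of $T_b^A/A$. The number $|A|_b$ changes by a bounded factor between adjacent fibers. If $x$ is a vertex of $T_b^A$ and $|A|_b\le W$, then $x^{-1}Ax$ belongs to a finite set of subgroups depending only on $W$.

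**Lemma 2.2.** *For each $W$ there is $R$ with the following property. Suppose $d(b,b')\ge R$, and that nontrivial elements $a,a'\in F$ both move some vertex $x\in T_b$, and both move some vertex $y\in T_{b'}$, a distance at most $W$. Then $\langle a,a'\rangle$ is $\Gamma$–fixed.*

*Proof.* The pairs $x^{-1}(a,a')x$ and $y^{-1}(a,a')y$ belong to a finite set. The elements of $E$ conjugating one given pair to another form a coset of a centralizer. So if the centralizer of $\langle a,a'\rangle$ has finite image in $\Gamma$, then $b^{-1}b'=p(x^{-1}y)$ lies in a finite set depending only on $W$. For large $R$ the image is therefore infinite. It contains an element of infinite order, because torsion subgroups of $\mathrm{Out}(F)$ are finite. ∎

## 3. Sections and electrified flaring

A *half-tree* is a component of the complement of an open edge. A **section** $\sigma$ is a choice of vertex $\sigma(b)\in T_b$ for every $b\in \Gamma$ such that
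$$\partial h\cap\partial h'\neq\emptyset\quad\text{whenever $h\subset T_b$ and $h'\subset T_{b'}$ are half-trees containing $\sigma(b)$ and $\sigma(b')$.}$$
This is the familiar device of consistently orienting half-spaces. The group $F$ acts on the set of sections. A section is **along $A$** if $\sigma(b)\in T_b^A$ for all $b$. A section $\mu$ is **between** $\sigma$ and $\sigma'$ if $\mu(b)\in[\sigma(b),\sigma'(b)]$ for all $b$.

**Lemma 3.1.**

1. *Every vertex of $T_b$ lies on a section, and every vertex of $T_b^A$ lies on a section along $A$.*
2. *The fiberwise median $\mathrm{med}(\sigma_1,\sigma_2,\sigma_3)$ of three sections is a section. Hence every vertex of $[\sigma(b),\sigma'(b)]$ lies on a section between $\sigma$ and $\sigma'$.*
3. *If $J$ is an edge path in $[\sigma(b),\sigma'(b)]$, then its core in $T_{b'}$ lies in $[\sigma(b'),\sigma'(b')]$.*
4. *Sections are uniformly Lipschitz maps $\Gamma\to E$.*

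*Proof.* (1) The centers of a triple of distinct ends form a section, since a half-tree containing the center contains at least two of the three ends. Every vertex is such a center. For a vertex of $T_b^A$, take two of the ends in $\partial A$.

(2) A half-tree containing the median contains at least two of the three sections. So any two such half-trees contain values of a common section.

(3) Suppose $J$ forces an edge $e$ of $T_{b'}$. The vertex $\sigma(b)$ lies in a half-tree with boundary $J^-\subset e^-$, so $\sigma(b')$ is not in the half-tree with boundary $e^+$. Likewise $\sigma'(b')$ is not in the half-tree with boundary $e^-$.

(4) Let $b,b'$ be adjacent, and let $v\in T_{b'}$ be the neighbor of $\sigma(b)$. If $[v,\sigma(b')]$ were long, bounded cancellation would make it force an edge $e\subset T_b$ pointing away from $\sigma(b)$. Then $\sigma(b)$ would lie in a half-tree with boundary $e^-$, and $\sigma(b')$ in one with boundary contained in $e^+$. This contradicts the definition. ∎

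Fix a malnormal family $\mathcal A$. A **piece** in $T_b$ is either a single edge, of cost $1$, or an edge path in $T_b^A$ for some $A\in\mathcal A$, of *type* $A$ and cost $|A|_b$. For vertices $u,v\in T_b$, let $\kappa_b(u,v)$ be the least total cost of a subdivision of $[u,v]$ into pieces. This is an $F$–invariant metric, and it does not increase on passing to a subsegment.

We write $\kappa_b(\sigma,\sigma')$ for $\kappa_b(\sigma(b),\sigma'(b))$. The map between adjacent fibers takes $T_b^A$ into a bounded neighborhood of $T_{b'}^A$. Together with Lemma 3.1(4), this gives
$$\kappa_{b'}(\sigma,\sigma')\le C\kappa_b(\sigma,\sigma')+C\qquad\text{for adjacent } b,b'. \tag{3.1}$$

**Lemma 3.2.** *If $A\ne A'$ belong to $\mathcal A$, then $T_b^A\cap T_b^{A'}$ has diameter at most $4|A|_b|A'|_b$. Hence a segment of $T_b^A$ that is covered by pieces of total cost $W$, none of type $A$, has length at most $4|A|_bW$.*

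*Proof.* A longer segment in the intersection contains two distinct oriented edges that differ by an element of $A$ and also by an element of $A'$. As $F$ acts freely, these elements are equal, contradicting $A\cap A'=1$. ∎

**Definition 3.3.** The group $\Gamma$ **flares relative to $\mathcal A$** if there is $M$ such that for every $W$ there is $R=R(W)$ with the following property. If $\sigma,\sigma'$ are sections with $\kappa_{b_1}(\sigma,\sigma')\le W$ and $\kappa_{b_2}(\sigma,\sigma')\le W$, then $\kappa_b(\sigma,\sigma')\le M$ at each point $b$ of a geodesic $[b_1,b_2]$ that is at distance at least $R$ from both ends.

We may always enlarge $M$. Put
$$N(\sigma,\sigma')=\{b\in\Gamma:\kappa_b(\sigma,\sigma')\le M\}.$$
Call the pair $(\sigma,\sigma')$ **thin** if this set is nonempty and **thick** otherwise.

**Lemma 3.4.** *Suppose $\Gamma$ flares relative to $\mathcal A$, and fix $W$.*

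1. *If $\kappa(\sigma,\sigma')\le W$ at $b_1$ and $b_2$, then $\kappa(\sigma,\sigma')$ is bounded on $[b_1,b_2]$.*
2. *For a thick pair, $\{b:\kappa_b(\sigma,\sigma')\le W\}$ has bounded diameter.*
3. *For a thin pair, this set lies near $N(\sigma,\sigma')$, which is uniformly quasiconvex.*
4. *If $A\in\mathcal A$ has $|A|_{b_1},|A|_{b_2}\le W$, then $|A|_b\le M$ for all $b\in[b_1,b_2]$ at distance at least $R(W)$ from both ends.*

*Proof.* The first three items follow from the definition and (3.1). For (4), take $1\ne a\in A$ and a section $\sigma$ along $A$. For every $j$ we have $\kappa(\sigma,a^j\sigma)\le W$ at $b_1$ and $b_2$, so $\kappa_b(\sigma,a^j\sigma)\le M$. For large $j$, Lemma 3.2 shows that a cheapest subdivision uses a piece of type $A$. ∎

## 4. Quasiconvex orbit implies flaring

**Theorem 4.1.** *Let $\Gamma$ be hyperbolic and QCX, and suppose that every $\Gamma$–fixed subgroup lies in a maximal one and that the maximal ones form a malnormal family $\mathcal A$. Then $\Gamma$ flares relative to $\mathcal A$, and $\mathcal A$ is cofinite.*

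We keep these hypotheses throughout the section. A folding path supplied by the QCX condition is said to *shadow* its geodesic. Such paths stay in a fixed thick part. The orbit map is a quasi-isometric embedding [DT18, Lemma 6.4], so time along the folding path is comparable to distance along the geodesic.

Up to conjugation in $E$, there are finitely many pairs $(a,b)$ with $|a|_b\le W$, and each $a\neq1$ lies in at most one member of $\mathcal A$. Therefore
$$\text{if } 1\ne a\in A\in\mathcal A \text{ and } |a|_b \text{ is bounded, then } |A|_b \text{ is bounded.} \tag{4.1}$$

The first lemma says that long peripheral paths cannot be cancelled.

**Lemma 4.2.** *For each $W$ there is $C$ such that, if $A\in\mathcal A$ and $|A|_b\le W$, then every edge path $J\subset T_b^A$ has a core of length at least $|J|/C-C$ in every $T_{b'}$.*

*Proof.* There are finitely many $E$–orbits of such pairs $(A,b)$, so we may fix one. Choose $z\in E$ centralizing $A$ with $p(z)$ of infinite order. The points $p(z)^nb$ form a quasigeodesic line. So for each $n$ and each $b'$, there is $b''\in\{p(z)^nb,\,p(z)^{-n}b\}$ such that $[b',b'']$ passes near $b$. Let $G_s$, $s\in[\alpha,\beta]$, shadow this geodesic, and let $\widetilde G_t$ be near $T_b$.

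Every $a\in A$ has $|a|_{b''}=|a|_b$, whereas a legal loop in $G_t$ grows by $e^{\beta-t}$. For large $n$, then, no nontrivial element of $A$ is legal in $G_t$.

The quotient by $A$ of its minimal subtree in $\widetilde G_t$ has bounded volume. A legal path longer than twice this volume would cross a point twice in the same direction and so produce a legal loop. Thus legal segments in this subtree have bounded length.

By (2.1), $J$ therefore forces a segment of $\widetilde G_t$ with at least $|J|/C-C$ illegal turns. Unfold it to time $\alpha$, and apply (G2), (G3) and (2.1). ∎

**Lemma 4.3.** *There are constants $L_0$ and $D$ such that for every $V$ there is $R$ with the following property. Let $b\in[b_1,b_2]$ be at distance at least $R$ from both ends. Let $J\subset T_b$ be an edge path of length at least $L_0$ whose cores in $T_{b_1}$ and $T_{b_2}$ have length at most $V$. Then there is $A\in\mathcal A$ with $|A|_b\le D$ such that every subpath of $J$ of length $L_0$ contains an edge of $T_b^A$.*

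*Proof.* In this proof, bounded quantities and the constants $C$ are independent of $V$, $R$ and $L_0$. Let $G_s$, $s\in[\alpha,\beta]$, shadow $[b_1,b_2]$, and let $\widetilde G_t$ be near $T_b$. Both $t-\alpha$ and $\beta-t$ tend to infinity with $R$.

*Step 1: illegal turns survive for a long time.* By (G1), for large $R$ the path $J$ forces no legal segment of length $3$ at any time $s\le t$. Otherwise its core in $T_{b_2}$ would be longer than $V$.

Let $q$ be the part of the core of $J$ in $\widetilde G_t$ between its first and last interior illegal turns. It contains at least $L_0/C-C$ illegal turns. Since $J$ forces each $q_s$, consecutive illegal turns of $q_s$ are less than $3$ apart.

The core of $J$ in $T_{b_1}$ has length at most $V$. By (2.1) and (G3), the number of illegal turns of $q_\alpha$ is bounded in terms of $V$. By monotonicity, the number of illegal turns of $q_s$ is constant on an interval $[s_0,s_1]\subset[\alpha,t]$ whose length tends to infinity with $R$.

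*Step 2: the surviving turns follow a peripheral subtree.* List the illegal turns of $q_{s_1}$ in order as $\tau_1,\dots,\tau_k$; we take $L_0$ large enough that $k\ge m+2$. For each $i\le k-m$, two of $\tau_i,\dots,\tau_{i+m}$ differ by an element $a_i\neq1$ of $F$. By (G2), their unfoldings at time $s_0$ differ by the same element.

It follows that $a_i$ and $a_{i+1}$ move the vertex of $\tau_i$ by at most $9m+6$, and that they move the corresponding vertex of $\widetilde G_{s_0}$ by at most the same amount. For large $R$, Lemma 2.2 shows that $\langle a_i,a_{i+1}\rangle$ is $\Gamma$–fixed.

Distinct members of $\mathcal A$ intersect trivially, so all the $a_i$ lie in a single $A\in\mathcal A$. Each $\tau_i$ is near the axis of some $a_j$. Hence $q_{s_1}$ lies in the minimal subtree of $A$, apart from end segments of bounded length. Choose $b'$ with $T_{b'}$ near $\widetilde G_{s_1}$. By (4.1), $|A|_{b'}$ is bounded.

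*Step 3: return to $T_b$.* By Lemma 4.2, there is a bounded $k_0$ such that every edge path of length $k_0$ in $T_{b'}^A$ forces an edge of $T_b^A$.

Let $J_0\subset J$ have length $L_0$. It forces a subsegment of $q$ with at least $L_0/C-C$ illegal turns. By (G2), (G3) and Step 2, it then forces a segment of $T_{b'}^A$ of length at least $L_0/C-C$.

There are boundedly many $A$–orbits of paths of length $k_0$ in $T_{b'}^A$. So we can fix $L_0$ large enough that this segment contains such a path together with its translate by some $1\neq a\in A$. Thus $J_0$ forces two edges $e$ and $ae$ of $T_b^A$, and these must lie in $J_0$. In particular $|a|_b\le L_0$, and (4.1) bounds $|A|_b$ by a constant $D$ depending only on $L_0$. ∎

*Proof of Theorem 4.1.* Put $M=2L_0+4D^2+2$. Suppose that $\kappa(\sigma,\sigma')\le W$ at $b_1$ and $b_2$, and let $b\in[b_1,b_2]$. Set $I=[\sigma(b),\sigma'(b)]$. We may assume $|I|\ge M$.

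Let $J\subset I$ be a subpath of length $M$. By Lemma 3.1(3), its core in $T_{b_i}$ is a union of at most $W$ pieces, each of cost at most $W$. Whatever such a piece forces in $T_b$ lies in $J$. So Lemma 4.2 bounds the length of each piece in terms of $W$, and both cores have length at most some $V=V(W)$.

Now suppose that $b$ is far enough from the ends for Lemma 4.3 to apply. After removing length $L_0$ from each end, $J$ lies in $T_b^{A_J}$ for some $A_J\in \mathcal A$ with $|A_J|_b\le D$. If we shift $J$ by one edge, the two trimmed paths overlap in length $4D^2+1$. By Lemma 3.2, $A_J$ does not change. Thus $I$ lies in a single such subtree apart from its end segments, and $\kappa_b(\sigma,\sigma')\le 2L_0+D\le M$. This proves flaring.

Given $A\in\mathcal A$, choose $z$ centralizing $A$ with $p(z)$ of infinite order. Then $|A|_{p(z)^n}=|A|_1$ for all $n$. Lemma 3.4(4) provides $b$ with $|A|_b\le M$. Hence $\mathcal A$ is cofinite. ∎

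## 5. Flaring implies relative hyperbolicity

In this section $\Gamma$ is hyperbolic and flares relative to a cofinite malnormal family $\mathcal A$. Enlarge $M$ so that, for every $A\in\mathcal A$, the sets
$$Q(A)=\{b\in\Gamma:|A|_b\le M\},\qquad P(A)=\{\text{vertices of } T_b^A : b\in Q(A)\}$$
are nonempty. By Lemma 3.4(4), $Q(A)$ is uniformly quasiconvex. By Section 2.5, for each $W$ the normalizer of $A$ has finitely many orbits on the vertices of the trees $T_b^A$ with $|A|_b\le W$. So all such vertices are near $P(A)$ in $E$, and all such $b$ are near $Q(A)$.

Let $\mathcal G$ be the Cayley graph of $E$ together with, for each $A\in\mathcal A$, a vertex $v_A$ joined to every point of $P(A)$. Vertices of $E$ have finite valence in $\mathcal G$. The action of $E$ has finitely many orbits of edges and finite edge stabilizers, and the stabilizer of $v_A$ is the normalizer of $A$. It remains to show that $\mathcal G$ is hyperbolic and fine. Note that points of a fiber at bounded $\kappa$–distance are near each other in $\mathcal G$.

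### 5.1 Projecting to a section

**Lemma 5.1.** *If $(\sigma,\sigma')$ is thick, then there are a section $\nu$ between $\sigma$ and $\sigma'$ and a point $b\in\Gamma$ such that $(\sigma,\nu)$ is thick and $\kappa_b(\sigma,\nu)\le M+1$.*

We call $(\nu,b)$ a **neck** from $\sigma$ toward $\sigma'$.

*Proof.* Let $W=\max\{M,\kappa_1(\sigma,\sigma')\}$, and let $B\subset \Gamma$ be the ball of radius $2R(W)$ about $1$. Consider the sections $\mu$ between $\sigma$ and $\sigma'$ for which $(\sigma,\mu)$ is thin. By flaring, $N(\sigma,\mu)$ meets $B$ for each of them.

Choose such a $\mu$ maximizing $\sum_{b\in B}d_{T_b}(\sigma(b),\mu(b))$, and take $b\in B\cap N(\sigma,\mu)$. Since $(\sigma,\sigma')$ is thick, $\mu(b)\neq\sigma'(b)$. Let $\nu$ be a section between $\mu$ and $\sigma'$ through the vertex that follows $\mu(b)$. Then $\kappa_b(\sigma,\nu)\le M+1$, and $(\sigma,\nu)$ is thick by maximality. ∎

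A **pointed section** is a pair $x=(\sigma_x,b_x)$ with $b_x\in\Gamma$. Its *vertex* is $\sigma_x(b_x)$. For any section $\sigma$, define $\pi_\sigma x\in\Gamma$ as follows.

- If $(\sigma,\sigma_x)$ is thin, put $\pi_\sigma x=\mathrm{pr}_{N(\sigma,\sigma_x)}(b_x)$.
- If $(\sigma,\sigma_x)$ is thick, choose a neck $(\nu,b)$ from $\sigma$ toward $\sigma_x$ and put $\pi_\sigma x=b$.

**Lemma 5.2.** *Fix $W$.*

1. *If $\mu$ is between $\sigma$ and $\sigma_x$, and $\kappa(\sigma,\mu)\le W$ at some point, then $\kappa(\sigma,\mu)$ is bounded at $\pi_\sigma x$.*
2. *If $\kappa_{b_x}(\sigma,\sigma_x)\le W$, then $\pi_\sigma x\approx b_x$.*

*Proof.* (1) This is immediate if $(\sigma,\sigma_x)$ is thin. Otherwise let $(\nu,b)$ be the chosen neck, and suppose $\kappa_{b'}(\sigma,\mu)\le W$. In every fiber, the $\kappa$–distance from $\sigma$ to $\mathrm{med}(\sigma,\mu,\nu)$ is the smaller of $\kappa(\sigma,\mu)$ and $\kappa(\sigma,\nu)$. It is therefore bounded at both $b$ and $b'$.

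By flaring, either $b\approx b'$, or this minimum is at most $M$ at a point near $b$. In the latter case the minimum there is $\kappa(\sigma,\mu)$, since $(\sigma,\nu)$ is thick. In both cases (3.1) finishes the proof.

(2) In the thin case use Lemma 3.4(3). In the thick case use (1) with $\mu=\sigma_x$, and then Lemma 3.4(2). ∎

**Lemma 5.3.** *Let $\mu$ be between $\sigma$ and $\sigma_x$.*

1. *If $(\sigma,\mu)$ is thick, then $\pi_\sigma x$ is near a point depending only on $\sigma$ and $\mu$.*
2. *If $(\sigma,\mu)$ is thin, then $\pi_\sigma x\approx\mathrm{pr}_{N(\sigma,\mu)}(\pi_\mu x)$.*

*Proof.* (1) Let $(\nu,b)$ be a neck from $\sigma$ toward $\mu$. By Lemma 5.2(1), $\kappa(\sigma,\nu)$ is bounded at $\pi_\sigma x$. So $\pi_\sigma x\approx b$ by Lemma 3.4(2).

(2) Put $N=N(\sigma,\mu)$, $b=\pi_\sigma x$, $u=\pi_\mu x$ and $\bar u=\mathrm{pr}_N(u)$. By Lemmas 5.2(1) and 3.4(3), $b$ is near $N$. By (H1), $\bar u$ is near $[u,b]$.

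Suppose first that $(\sigma,\sigma_x)$ is thick, with chosen neck $(\nu,b)$. Let $\mu^*=\mathrm{med}(\mu,\nu,\sigma_x)$, which in each fiber is whichever of $\mu,\nu$ is farther from $\sigma$. Then $\kappa_b(\mu,\mu^*)\le M+1$. By Lemma 5.2(1), $\kappa(\mu,\mu^*)$ is bounded at $u$. By Lemma 3.4(1) it is bounded on $[u,b]$, and hence at $\bar u$. Therefore
$$\kappa_{\bar u}(\sigma,\nu)\le\kappa_{\bar u}(\sigma,\mu)+\kappa_{\bar u}(\mu,\mu^*)$$
is bounded. As $(\sigma,\nu)$ is thick, $\bar u\approx b$.

Suppose next that $(\sigma,\sigma_x)$ is thin. Then $b$ and $u$ both lie in $N(\mu,\sigma_x)$, so $\kappa(\mu,\sigma_x)$ is bounded at $\bar u$. Hence $\kappa_{\bar u}(\sigma,\sigma_x)$ is bounded, and $\bar u$ is near $N(\sigma,\sigma_x)$. By (H1), $u$ is near $[b_x,b]$, and therefore so is $\bar u$. Since $b$ is a closest point of $N(\sigma,\sigma_x)$ to $b_x$, we get $\bar u\approx b$. ∎

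For pointed sections $x,y$ and any section $\sigma$, let $I_\sigma(x,y)$ be a geodesic from $\pi_\sigma x$ to $\pi_\sigma y$.

**Lemma 5.4.** *Let $\mu=\mathrm{med}(\sigma,\sigma_x,\sigma_y)$. If $I_\sigma(x,y)$ is sufficiently long, then it lies near $I_\mu(x,y)$, and $\kappa(\sigma,\mu)$ is bounded along it.*

*Proof.* The section $\mu$ is between $\sigma$ and each of $\sigma_x,\sigma_y$. By Lemma 5.3(1), $(\sigma,\mu)$ must be thin. Now apply Lemma 5.3(2) and (H2). ∎

**Lemma 5.5.** *Let $\sigma$ be between $\sigma_x$ and $\sigma_y$, let $\sigma'$ be between $\sigma_x$ and $\sigma$, and suppose $N=N(\sigma,\sigma')$ is nonempty. Then some point of $N$ is near both $I_\sigma(x,y)$ and $I_{\sigma'}(x,y)$. Moreover, every point of $I_\sigma(x,y)\cap N$ is near $I_{\sigma'}(x,y)$.*

*Proof.* Let $u=\pi_{\sigma'}x$ and $v=\pi_\sigma y$, with projections $\bar u,\bar v$ to $N$. By Lemma 5.3(2), the geodesics $I_\sigma(x,y)$ and $I_{\sigma'}(x,y)$ fellow travel $[\bar u,v]$ and $[u,\bar v]$ respectively. By (H1), both pass along $[\bar u,\bar v]$, and the points of the first that lie in $N$ are near $[\bar u,\bar v]$. ∎

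### 5.2 Hyperbolicity

**Proposition 5.6.** *The graph $\mathcal G$ is hyperbolic.*

*Proof.* Distances between points of $E$ in this proof are measured in $\mathcal G$. For pointed sections $x,y$, set
$$H(x,y)=\{\sigma(b):\ \sigma\text{ is between }\sigma_x\text{ and }\sigma_y,\ b\in I_\sigma(x,y)\}.$$
This set contains the vertices of $x$ and $y$, since $\pi_{\sigma_x}x=b_x$ and $\pi_{\sigma_y}y=b_y$.

*Connectivity.* Each set $\sigma(I_\sigma(x,y))$ is coarsely connected by Lemma 3.1(4). Given $\sigma$ between $\sigma_x$ and $\sigma_y$, Lemma 3.1(2) provides sections $\sigma_x=\sigma_0,\sigma_1,\dots,\sigma_n=\sigma$ such that $\sigma_{i+1}$ is between $\sigma_i$ and $\sigma$, and $\sigma_i(1),\sigma_{i+1}(1)$ are equal or adjacent. Consecutive pairs are thin, so by Lemma 5.5 the corresponding subsets of $H(x,y)$ come near each other. Thus $H(x,y)$ is uniformly coarsely connected.

*Thin triangles.* Let $w$ be a third pointed section, and put $\mu=\mathrm{med}(\sigma_x,\sigma_y,\sigma_w)$. Take a point $\sigma(b)\in H(x,y)$. By symmetry we may assume $\sigma(b)\in[\sigma_x(b),\mu(b)]$.

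The section $\sigma'=\mathrm{med}(\sigma_x,\sigma,\mu)$ satisfies $\sigma'(b)=\sigma(b)$. It is between $\sigma_x$ and $\sigma$, and also between $\sigma_x$ and $\sigma_w$. By Lemma 5.5, $b$ is near $I_{\sigma'}(x,y)$. So $b$ is near $I_{\sigma'}(x,w)$ or near $I_{\sigma'}(w,y)$.

In the first case $\sigma(b)$ is near $H(x,w)$. The second case reduces to the first if $I_{\sigma'}(w,y)$ is short. If it is long, Lemma 5.4 shows that $\sigma(b)$ is near $H(w,y)$. Thus $H(x,y)$ lies near $H(x,w)\cup H(w,y)$.

*Nearby endpoints.* Suppose $\kappa(\sigma_x,\sigma_y)$ is bounded at $b_x$ and at $b_y$. By Lemma 5.2(2),
$$I_\sigma(x,y)\text{ fellow travels }[b_x,b_y]\text{ for every $\sigma$ between $\sigma_x$ and $\sigma_y$.} \tag{5.1}$$
If the vertices of $x$ and $y$ are equal or adjacent in $E$, it follows that $H(x,y)$ is bounded.

Now suppose that both vertices lie in $P(A)$. By the case just treated and thinness of triangles, we may replace $\sigma_x$ and $\sigma_y$ by sections along $A$. Every section between them is then along $A$. By (5.1) and the quasiconvexity of $Q(A)$, the set $H(x,y)$ lies near $P(A)$, and so is bounded.

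Finally, assign to each vertex of $E$ a pointed section with that vertex, and to each $v_A$ a pointed section with vertex in $P(A)$. Proposition 2.1 applies to uniform neighborhoods of the sets $H(x,y)$. ∎

### 5.3 Fineness

**Lemma 5.7.** *Let $A\ne A'$ belong to $\mathcal A$, and let $\sigma,\sigma'$ be sections along $A,A'$ respectively. For each $W$, the set of $b$ at which $|A|_b$, $|A'|_b$ and $\kappa_b(\sigma,\sigma')$ are all at most $W$ has bounded diameter.*

*Proof.* Choose nontrivial $a\in A$ and $a'\in A'$, and put $g=a^ja'^j$ and $k=M+2$. At each point of the given set, the triangle inequality gives $\kappa(\sigma,g\sigma)\le 4W$. Hence $\kappa(\sigma,g^k\sigma)\le 4kW$ there, for every $j$. If the set has diameter at least $2R(4kW)$, flaring provides a point $b$, independent of $j$, with $\kappa_b(\sigma,g^k\sigma)\le M$.

The elements $a,a'$ do not commute. So for large $j$, a fundamental domain for the axis of $g$ in $T_b$ contains a segment $J$ of the axis of $a$ with $|J|>4|A|_bM$. The segment $[\sigma(b),g^k\sigma(b)]$ contains at least $k-1$ translates $g^iJ$.

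The subgroups $g^iAg^{-i}$ are distinct, since otherwise malnormality gives $g\in A$ and $a'^j\in A\cap A'$. By Lemma 3.2, a subdivision of cost at most $M$ needs a piece of each of these $k-1>M$ types. This is impossible. ∎

**Proposition 5.8.** *The graph $\mathcal G$ is fine.*

*Proof.* Suppose two points of $P(A)$ are joined by a path of length $n\ge 1$ that avoids $v_A$. We must bound their distance in $E$ in terms of $n$.

The path yields pointed sections $z_0,\dots,z_k$, with $k\le 3n+2$, such that $z_0$ and $z_k$ are along $A$ and have the two given points as vertices. Each consecutive pair $z,z'$ is of one of two kinds:

- (i) their vertices are equal or adjacent in $E$;
- (ii) both are along some $A'\ne A$, and $b_z,b_{z'}\in Q(A')$.

In either case $\kappa(\sigma_z,\sigma_{z'})$ is bounded at $b_z$ and $b_{z'}$. So every $\mu$ between $\sigma_z$ and $\sigma_{z'}$ has $\pi_\mu z\approx b_z$ and $\pi_\mu z'\approx b_{z'}$.

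Fix a section $\sigma$ along $A$. Put $b_0=b_{z_0}$ and $\theta(z)=\mathrm{pr}_{Q(A)}(\pi_\sigma z)$. For a consecutive pair, write $\mu=\mathrm{med}(\sigma,\sigma_z,\sigma_{z'})$.

*Step 1: the base direction.* We claim that $\theta(z)\approx\theta(z')$ for each consecutive pair. If not, (H2) gives two distant points of $I_\sigma(z,z')$ near $Q(A)$. By Lemma 5.4, these points are near $[b_z,b_{z'}]$, and $\kappa(\sigma,\mu)$ is bounded at both. In case (i) this is impossible because $[b_z,b_{z'}]$ is short. In case (ii), $\mu$ is along $A'$ and both points are near $Q(A')$, contradicting Lemma 5.7.

By Lemma 5.2(2), $\theta(z_0)\approx b_0$ and $\theta(z_k)\approx b_{z_k}$. Consequently
$$d(b_0,\theta(z_i))\le Cn\ \text{ for all } i,\qquad d(b_0,b_{z_k})\le Cn. \tag{5.2}$$

*Step 2: the fiber direction.* For a consecutive pair, let
$$J=[\sigma_z(b_0),\sigma_{z'}(b_0)]\cap T_{b_0}^A .$$
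These segments cover $[\sigma_{z_0}(b_0),\sigma_{z_k}(b_0)]$. By (5.2) and Lemma 3.1(4), it suffices to bound $|J|$ in terms of $n$.

Let $\ell$ be an integer, to be chosen in terms of $n$, and suppose $|J|$ is sufficiently large in terms of $\ell$. Then for every $b$ within $\ell$ of $b_0$, the core of $J$ in $T_b$ is as long as we wish, by (2.1). It lies in $T_b^A\cap[\sigma_z(b),\sigma_{z'}(b)]$, by Lemma 3.1(3). Meanwhile $|A|_b$ is bounded in terms of $\ell$.

This cannot happen at $b=b_z$. In case (i) the segment $[\sigma_z(b_z),\sigma_{z'}(b_z)]$ is short, and in case (ii) Lemma 3.2 applies. So there is a point $b^*\in[b_0,b_z]$ at distance $\ell$ from $b_0$.

Take sections $\mu_1,\mu_2$ between $\sigma_z$ and $\sigma_{z'}$ through the endpoints of $J$. Then $\kappa(\mu_1,\mu_2)$ is bounded at $b_0$ and at $b_z$. By Lemma 3.4(1), it is at most some $W$ at $b^*$, with $W$ independent of $\ell$. The segment $[\mu_1(b^*),\mu_2(b^*)]$ contains the core of $J$. So Lemma 3.2 shows that a cheapest subdivision of it uses a piece of type $A$. Hence $|A|_{b^*}\le W$, and $b^*$ is near $Q(A)$.

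At both $b_0$ and $b^*$, the segment from $\sigma_z$ to $\sigma_{z'}$ meets the subtree of $A$, so the median $\mu$ lies in that subtree. Thus $b_0\in N(\sigma,\mu)$, and $b^*$ is near $N(\sigma,\mu)$. By Lemma 5.3(2),
$$\pi_\sigma z\approx\mathrm{pr}_{N(\sigma,\mu)}(b_z).$$
Now (H1) shows that $b^*$ is near $[b_0,\pi_\sigma z]$. A second application, to $Q(A)$, shows that $b^*$ is near $[b_0,\theta(z)]$. By (5.2), $\ell\le Cn$ with $C$ independent of $\ell$. Choosing $\ell$ larger than this gives a contradiction. ∎

Propositions 5.6 and 5.8 prove the "if" direction of Theorem 1.3.

## 6. Relative hyperbolicity implies flaring

Suppose now that $E$ is hyperbolic relative to the normalizers of a cofinite malnormal family $\mathcal A$. Peripheral cosets correspond bijectively to members of $\mathcal A$. A point $x\in T_b$ is near the coset of $A$ if and only if $|A|_b$ is bounded and $x$ is near $T_b^A$.

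By Lemma 3.1(4), sections lift geodesics of $\Gamma$ to uniform quasigeodesics of $E$. We use the following standard facts about such quasigeodesics and the relative Cayley graph [DS05, Osi06, Hru10, Sis12, Sis13]. All distances are in the word metric of $E$.

- **(R1)** A quasigeodesic with endpoints near a peripheral coset stays near it.
- **(R2)** A quasigeodesic passes near every vertex of a relative geodesic with the same endpoints.
- **(R3)** In a relative geodesic polygon with boundedly many sides, each vertex on a side is near a vertex on another side.
- **(R4)** Closest point projection $\rho_P$ to a peripheral coset $P$ moves a bounded amount along each relative edge that does not join two points of $P$. A quasigeodesic whose endpoints have distant projections passes near both projections.

**Proposition 6.1.** *The group $\Gamma$ flares relative to $\mathcal A$.*

*Proof.* Here "near" is independent of $W$, and $C_W$ denotes constants depending on $W$. Suppose that $\kappa(\sigma,\sigma')\le W$ at $b_1$ and $b_2$. Order the geodesic $[b_1,b_2]$ from $b_1$ to $b_2$, and let $b$ be a point on it at distance at least $R$ from both ends, where $R$ is large compared to $C_W$. It suffices to show that $\sigma(b)$ and $\sigma'(b)$ are near each other or near a common peripheral coset.

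There is a relative path $\lambda_i$ from $\sigma(b_i)$ to $\sigma'(b_i)$, of length at most $C_W$, whose vertices project within $C_W$ of $b_i$. By (R3), the vertices of a relative geodesic with the same endpoints also project within $C_W$ of $b_i$.

Let $\gamma$ be a relative geodesic from $\sigma(b_1)$ to $\sigma(b_2)$. By (R2), each vertex $u$ of $\gamma$ is near $\sigma(b_u)$ for some $b_u\in[b_1,b_2]$. Apply (R3) to the quadrilateral with corners $\sigma(b_i),\sigma'(b_i)$, and then (R2). This gives
$$u\approx\sigma'(b_u)\quad\text{whenever $b_u$ is farther than $C_W$ from both ends.} \tag{6.1}$$

Choose consecutive vertices $u,v$ of $\gamma$ with $b_u\le b\le b_v$. If they are adjacent in $E$, then $b_u\approx b$, and (6.1) gives $\sigma(b)\approx\sigma'(b)$. Otherwise they lie in a peripheral coset $P$, and $\sigma(b)$ is near $P$ by (R1). We show that $\sigma'$ comes near $P$ both before and after $b$; then (R1) completes the proof.

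If $b_u$ is farther than $C_W$ from $b_1$, then $\sigma'(b_u)$ is near $P$ by (6.1). If not, then $\rho_P\sigma(b_1)$ projects within $C_W$ of $b_1$. Following $\lambda_1$ and using (R4), so does $\rho_P\sigma'(b_1)$. The same alternative holds for $b_v$ and $b_2$.

If the first option holds on both sides, we are done. Otherwise the two points of $\sigma'$ just named have distant projections to $P$. By (R4), $\sigma'$ passes near both projections, and this supplies the required points on either side of $b$. ∎

**Proposition 6.2.** *The group $\Gamma$ is hyperbolic.*

*Proof.* Members of $\mathcal A$ have infinite index in $F$, and only finitely many conjugacy classes of them satisfy $|A|_1\le M$. So some reduced word cannot be read in any of the corresponding subtrees. A segment containing $M+1$ disjoint copies of this word has $\kappa$–length greater than $M$. Translating by $E$, we obtain for every $b$ sections $\sigma,\sigma'$ with $\kappa_b(\sigma,\sigma')>M$ and with $[\sigma(b),\sigma'(b)]$ of bounded length.

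Let $b$ lie on a side of a geodesic triangle in $\Gamma$, at distance more than $R$ from its ends. Let $[b_-,b_+]$ be the subsegment of radius $R$ about $b$. For a section $\mu$ between $\sigma$ and $\sigma'$, consider a relative geodesic joining the ends of the $\mu$–lift of this side. By (R1) and (R2), one of the following holds:

- some vertex of the relative geodesic projects within $R+C$ of $b$;
- $\mu$ stays near a single peripheral coset over $[b_-,b_+]$.

Suppose the second option holds for every $\mu$. The cosets that occur are near the bounded segment $[\sigma(b),\sigma'(b)]$, so there are boundedly many of them. By Lemma 3.1(2), each segment $[\sigma(b_\pm),\sigma'(b_\pm)]$ is covered by bounded neighborhoods of boundedly many subtrees of bounded cost. So $\kappa_{b_\pm}(\sigma,\sigma')\le W$, with $W$ independent of $R$. For $R\ge R(W)$ this contradicts Proposition 6.1.

Fix such an $R$, and a section $\mu$ for which the first option holds. Lift the whole triangle by $\mu$. By (R3) and (R2), the vertex in question is near the lift of another side. Hence $b$ is at bounded distance from another side. ∎

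This completes the proof of Theorem 1.3.

## 7. Applications

*Proof of Theorem 1.2.* The fixed subgroup of an automorphism of $F$ has rank at most $r$ [BH92], and ascending chains of subgroups of bounded rank stabilize [Tak51]. So every $\Gamma$–fixed subgroup lies in a maximal one, and each maximal one is the full fixed subgroup of an automorphism. Such a subgroup is finitely generated and closed under taking roots. It is therefore its own normalizer in $F$, and it is proper because the automorphism is nontrivial.

If (1) holds, the maximal $\Gamma$–fixed subgroups thus form a malnormal family. Theorems 4.1 and 1.3 give (2).

Conversely, assume (2), and suppose that two maximal $\Gamma$–fixed subgroups intersect nontrivially. Their normalizers then have infinite intersection, so they are equal. Intersecting with $F$ shows that the two subgroups are equal. ∎

*Proof of Theorem 1.1.* Since the free factor complex is hyperbolic, so is $\Gamma$, and the infinite order elements of $\Gamma$ are fully irreducible [BF14]. The group $\Gamma$ is QCX by [DT18, Corollary 6.3].

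By [BH92, Theorem 4.1], a fully irreducible element that fixes a nontrivial conjugacy class is induced by a pseudo-Anosov homeomorphism of a compact surface with one boundary component. Its only periodic conjugacy classes are then the powers of the boundary curve. Hence the maximal $\Gamma$–fixed subgroups are maximal cyclic subgroups generated by boundary curves. They are exactly the maximal cyclic subgroups whose conjugacy classes have infinite stabilizer in $\Gamma$.

Distinct maximal cyclic subgroups intersect trivially, so Theorem 1.2 applies. The normalizer $P_i$ meets $F$ in $\langle c_i\rangle$. Its image $\Gamma_i$ acts with finitely many orbits on the quasiconvex set $Q(\langle c_i\rangle)$, and is therefore quasiconvex. ∎

**Corollary 7.1.** *Let $\Gamma$ be convex cocompact.*

1. *There are finitely many quasiconvex subgroups of $\Gamma$, each preserving a surface boundary curve up to inversion, such that every infinite order element of $\Gamma$ that is not atoroidal is conjugate into one of them.*
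2. *The Dehn function of $E_\Gamma$ is linear if $\Gamma$ is purely atoroidal and quadratic otherwise.*

*Proof.* (1) Such an element has a unique periodic conjugacy class of maximal cyclic subgroups, and so preserves it. It is therefore conjugate into one of the groups $\Gamma_i$.

(2) The centralizer of $c_i$ has index at most two in $P_i$ and is a central extension of a hyperbolic group by $\mathbb Z$. It is biautomatic by [NR97], so its Dehn function is at most quadratic. This bound passes from the peripheral subgroups to $E_\Gamma$ [Osi06]. If $k>0$, then $E_\Gamma$ is not hyperbolic, so its Dehn function is at least quadratic. ∎

**Example 7.2.** Let $r$ be even. Let $\phi$ be a pseudo-Anosov map of a surface with fundamental group $F$ and a single boundary curve $c$. Choose $\psi_1,\dots,\psi_n\in\mathrm{Out}(F)$, with $n\ge2$, taking the conjugacy class of $\langle c\rangle$ to distinct classes, and put $\phi_i=\psi_i\phi\psi_i^{-1}$.

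No two of the $\phi_i$ have a common power, because their periodic classes differ. They are therefore independent loxodromic isometries of the free factor complex, by the WPD property proved in [BF14]. The usual ping-pong argument shows that
$$\Gamma=\langle\phi_1^N,\dots,\phi_n^N\rangle$$
is free and convex cocompact for large $N$.

By Theorem 1.1, the free-by-free group $E_\Gamma$ is relatively hyperbolic, and the normalizers of the curves $\psi_i(c)$ are among its peripheral subgroups up to conjugacy. No nontrivial conjugacy class is periodic under both $\phi_1$ and $\phi_2$. So every peripheral curve has an infinite $\Gamma$–orbit, and this structure does not come from any $\Gamma$–invariant finite peripheral structure on $F$.
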